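\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A Short Construction of Stationary Profiles for the Follow-the-Leader Model on a Rough Road}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a jump in the speed limit, stationary profiles of the Follow-the-Leader
traffic model solve a discontinuous differential equation with a state dependent
delay. We parametrize a profile by the travel time of one car, and obtain a
monotone Volterra equation with constant delay. This gives a short, self-contained
proof of Shen's results on existence, uniqueness and ordering of the profiles,
with one argument for upward and downward jumps. We also show that two further
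statements of Shen, on stability and on non-existence, fail as written, and we
prove corrected versions.
\end{abstract}

\section{Introduction}

Let cars of length $\ell$ occupy the positions $z_i(t)$, $i\in\mathbb{Z}$, with
$z_{i+1}-z_i\ge\ell$. In the Follow-the-Leader (FtL) model they move according to
\begin{equation}\label{FtL}
\dot z_i=k(z_i)\,\phi(\rho_i),\qquad \rho_i=\frac{\ell}{z_{i+1}-z_i},\qquad
k(x)=\begin{cases}V_-,& x<0,\\ V_+,& x\ge0.\end{cases}
\end{equation}
The speed limits $V_-\ne V_+$ are positive. We assume that $\phi\in C^1([0,1])$,
$\phi'<0$, $\phi(0)=1$, $\phi(1)=0$, and that $\rho\phi(\rho)$ is strictly concave,
with its maximum at $\rho^*$.

A stationary profile is a function $Q$ for which the relation $\rho_i=Q(z_i)$ is
preserved by the motion. Differentiation in time leads to
\begin{equation}\label{DDE}
Q'(x)=\frac{Q(x)^2}{\ell\,k(x)\phi(Q(x))}
\Big[k(x)\phi(Q(x))-k(x^\sharp)\phi(Q(x^\sharp))\Big],
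\qquad x^\sharp=x+\frac{\ell}{Q(x)}.
\end{equation}
One looks for solutions whose limits $\rho_\pm=Q(\pm\infty)$ carry the same flux.
Set $f_\pm(\rho)=V_\pm\rho\phi(\rho)$, fix $\bar f$ with
$0<\bar f\le\min\{f_-(\rho^*),f_+(\rho^*)\}$, and let
$\rho_1^\pm\le\rho^*\le\rho_2^\pm$ be the roots of $f_\pm=\bar f$. There are four
choices of limits:
\[
\begin{array}{c|cccc}
\mbox{Case}&\mbox{A}&\mbox{B}&\mbox{C}&\mbox{D}\\ \hline
(\rho_-,\rho_+)&(\rho_1^-,\rho_2^+)&(\rho_1^-,\rho_1^+)&(\rho_2^-,\rho_2^+)&(\rho_2^-,\rho_1^+)
\end{array}
\]
As in \cite{S}, the letter gets the prefix 1 if $V_->V_+$, and 2 if $V_-<V_+$.

\medskip

For a uniform road, Shen and Shikh-Khalil \cite{SS} constructed an increasing
profile $W$, unique up to shifts. The rough road was studied by Shen \cite{S},
whose main result is that Case A has an ordered one-parameter family of profiles,
and Case B a single one. The proof takes $W$ as data on $x\ge0$ and solves
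\eqref{DDE} backward, using transversality and the theory of discontinuous ODEs.
In Case 2A the profiles need not be monotone, and the limit at $-\infty$ is found
by following their local extrema from one car to the next. Nonlocal models are
treated along similar lines in \cite{RS,CS}. For the limit $\ell\to0$, see
\cite{DR,HR} on a uniform road and \cite{ACC} on a road with an interface.

We start from an observation of \cite{SS,S}: along a profile, every car needs the
same time $\ell/\bar f$ to reach the position of its leader. We take this period as
the unit of time, and the spacing $u=1/Q$ as the unknown. Then \eqref{DDE} becomes
\[
u(t)=\int_t^{t+1}g(s,u(s))\,ds,
\]
where $g$ is bounded, and is Lipschitz and nondecreasing in $u$. The delay is now
constant and the jump sits at the known time $s=0$, so no transversality is needed.
Shen's main result, Theorem~\ref{main} below, reduces to a single lower bound,
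\eqref{key}. The proof uses only Picard iteration, Gronwall's inequality and the
Arzel\`a--Ascoli theorem, and it constructs $W$ along the way.

The tools are classical. Lagrangian variables are used for the FtL model in
\cite{HR}, and for traveling waves of a car-following model in \cite{GM}. After time
reversal, our equation is of the type introduced in population dynamics by Cooke and
Yorke \cite{CY} and Cooke and Kaplan \cite{CK}. Lemma~\ref{cross} is a form of
Kruzhkov's $L^1$ contraction \cite{K}.

Two other statements of \cite{S} need correction. The stability theorem
\cite[Theorem 3.2]{S} is false as stated; we give counterexamples, and prove
convergence for each car under an added condition on the data far ahead.
Non-existence in Case C \cite[Theorem 3.4 and Section 4.3]{S} holds for monotone
profiles, but an oscillating profile exists. Numbers refer to the arXiv version of
\cite{S}.

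\medskip

Section 2 contains the change of variables and four lemmas on the integral
equation. The main theorem is proved in Section 3.1. The corrections, which that
proof does not use, occupy Sections 3.2 and 4. We close with some remarks in
Section 5.

\section{Technical Lemmas}

\begin{definition}
A \textbf{profile} is a continuous function $Q:\R\to(0,1)$ which is $C^1$ and
satisfies \eqref{DDE} outside a finite set, and which has a limit $\rho_+$ at
$+\infty$ with $f_+(\rho_+)=\bar f$.
\end{definition}

Define $g_\pm(u)=V_\pm\phi(1/u)/\bar f$ for $u\ge1$, and $g_\pm(u)=0$ for $u\le1$.
These functions are bounded, have a common Lipschitz constant $L$, and are strictly
increasing on $[1,\infty)$. Put
\[
a_\pm=1/\rho_2^\pm,\qquad b_\pm=1/\rho_1^\pm,\qquad\mbox{so that}\quad 1<a_\pm\le b_\pm .
\]
Since $g_\pm(u)/u=f_\pm(1/u)/\bar f$ for $u\ge1$, the positive fixed points of
$g_\pm$ are $a_\pm$ and $b_\pm$, and
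\begin{equation}\label{sign}
g_\pm(u)>u\ \mbox{ on }(a_\pm,b_\pm),\qquad
g_\pm(u)<u\ \mbox{ on }(0,a_\pm)\cup(b_\pm,\infty).
\end{equation}
Let $g(t,\cdot)=g_-$ for $t<0$ and $g(t,\cdot)=g_+$ for $t\ge0$. We study the equation
\begin{equation}\label{E}
u(t)=\int_t^{t+1}g(s,u(s))\,ds .
\end{equation}
Nothing in this section requires $V_-\ne V_+$. In particular the lemmas apply to the
\emph{uniform equation}, in which $g$ is replaced by $g_+$.

\begin{lemma}\label{change} \textbf{(Change of variables)}
The substitution
\[
t=\tau(x)=\frac{\bar f}{\ell}\int_0^x\frac{dz}{k(z)\phi(Q(z))},\qquad u(t)=\frac1{Q(x)}
\]
is a bijection between the profiles and those solutions $u>1$ of \eqref{E} on $\R$
which have a limit at $+\infty$. Every profile satisfies
\begin{equation}\label{period}
\tau(x^\sharp)-\tau(x)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{DDE} can be written as $dx^\sharp/dx=\tau'(x)/\tau'(x^\sharp)$.
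For a profile, $x^\sharp$ is therefore strictly increasing in $x$, and
$\tau(x^\sharp)-\tau(x)$ is constant. Letting $x\to+\infty$ gives \eqref{period}.
Since $k\phi$ is bounded, $\tau$ is an increasing bijection of $\R$, and it fixes $0$.
Its inverse is
\begin{equation}\label{X}
X(t)=\ell\int_0^tg(s,u(s))\,ds .
\end{equation}
Thus \eqref{period} reads $X(t+1)-X(t)=\ell u(t)$, which is \eqref{E}.

Conversely, given $u$, define $X$ by \eqref{X}. It is strictly increasing, and it is
onto because $X(t+1)-X(t)=\ell u(t)>\ell$. For $Q=1/(u\circ X^{-1})$ we have
$\tau=X^{-1}$ and \eqref{period}. Differentiation gives \eqref{DDE} except at $x=0$
and $x=X(-1)$. The limit of $u$ is a fixed point of $g_+$, so
$f_+(Q(+\infty))=\bar f$.
\end{proof}

\begin{lemma}\label{comp} \textbf{(Backward solution and comparison)}
A bounded continuous function $u$ on $(t_0,\infty)$ has a unique bounded extension to
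$\R$ which satisfies \eqref{E} for $t\le t_0$. On $(-\infty,t_0]$ the extension is
Lipschitz with constant $\sup g$, and it depends continuously (locally uniformly) on
the data on $(t_0,t_0+1)$.

If $v$ is bounded and measurable, and
\[
v(t)\le\int_t^{t+1}g(s,v(s))\,ds\ \mbox{ for }t\le t_0,\qquad
v\le u\ \mbox{ on }(t_0,t_0+1),
\]
then $v\le u$ on $(-\infty,t_0]$. The same holds with all inequalities reversed.
\end{lemma}

\begin{proof}
For $t\le t_0$, \eqref{E} is a Volterra equation with a bounded Lipschitz
nonlinearity. Picard iteration solves it, and Gronwall's inequality gives uniqueness
and continuous dependence. The Lipschitz bound is read off \eqref{E}. Since $g$ is
nondecreasing in $u$, the positive part $d=(v-u)_+$ satisfies
$d(t)\le L\int_t^{t_0}d(s)\,ds$. Hence $d=0$. The reversed statement is symmetric.
\end{proof}

We call \textbf{tail} a solution $u\ge1$ of \eqref{E} on $[0,\infty)$ which has a
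limit at $+\infty$. Only $g_+$ enters this definition, and the limit is $a_+$ or $b_+$.

\begin{lemma}\label{cross}
Two tails with the same initial value and the same limit coincide.
\end{lemma}

\begin{proof}
For tails $u,v$, the functions $d=u-v$ and $\delta=g_+(u)-g_+(v)$ have the same sign,
and $d'(t)=\delta(t+1)-\delta(t)$. Hence $|d|'(t)\le|\delta(t+1)|-|\delta(t)|$ a.e.,
and
\[
|d(R)|+\int_0^1|\delta|\le|d(0)|+\int_R^{R+1}|\delta| .
\]
The right side tends to $0$ as $R\to\infty$. So $u=v$ on $[0,1]$, and we can repeat
the argument from $t=1$.
\end{proof}

\begin{lemma}\label{tail} \textbf{(The tails)}
For each $r\in[1,b_+]$ there is exactly one tail with $u(0)=r$, and there are no other
tails. It is constant if $r\in\{a_+,b_+\}$, and otherwise strictly monotone with
limit $a_+$. It depends continuously on $r$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that a tail has $u(t_1)=u(t_2)$ with $t_1<t_2$.
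Lemma~\ref{cross}, applied to two translates, shows that $u$ is periodic on
$[t_1,\infty)$. Having a limit, it is constant there, and then everywhere by
Lemma~\ref{comp}. So a nonconstant tail is strictly monotone.

If it decreases, \eqref{E} gives $u<g_+(u)$, so $a_+<u<b_+$. If it increases, then
$u>g_+(u)$ and $u<u(+\infty)\le b_+$, so $u<a_+$. In both cases the limit is $a_+$ and
$u(0)<b_+$. Thus $u(0)$ determines the limit, and Lemma~\ref{cross} gives uniqueness.

\textbf{Step 2.} Let $a_+<r<b_+$. For $n\ge1$ and $c\in[a_+,r]$, solve the uniform
equation backward from the data $u=c$ on $(n,\infty)$. Since $c\le g_+(c)$, we have
$u(t)\le\int_t^{t+1}g_+(u)$ for all $t$. Lemma~\ref{comp} then gives
$u(\cdot+h)\le u$ for $h>0$, so $u$ is nonincreasing.

Now $u(0)=a_+$ when $c=a_+$, and $u(0)\ge r$ when $c=r$. Hence some $c$ gives
$u(0)=r$. As $n\to\infty$, a subsequence of these solutions converges by the
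Arzel\`a--Ascoli theorem. The limit is monotone, so it is a tail starting at $r$.
For $1\le r<a_+$, take $c\in[r,a_+]$ and reverse the inequalities.

A locally uniform limit of tails is monotone, hence a tail. Continuity in $r$ follows
from compactness and uniqueness.
\end{proof}

\begin{lemma}\label{limit} \textbf{(The limit at $-\infty$)}
Let $u$ solve \eqref{E} on $\R$, with $u\ge c$ on an interval
$[t_0,t_0+1]\subset(-\infty,0]$. If $c>a_-$ or $c=b_-$, then $u(-\infty)=b_-$.
\end{lemma}

\begin{proof}
We may assume $c\le b_-$. Then $c\le g_-(c)$, and Lemma~\ref{comp} gives $u\ge c$ on
$(-\infty,t_0]$. Let $m$ and $M$ be the lower and upper limits of $u$ at $-\infty$.
By \eqref{E}, $m\ge g_-(m)$ and $M\le g_-(M)$. Since $m\ge c$, \eqref{sign} forces
$M\le b_-\le m$.
\end{proof}

\section{Cases A and B: $\rho_-=\rho_1^-$}

\subsection{The boundary value problems}

Set $\bar q=\min\{\rho_2^-,\rho_2^+\}$. Thus $\bar q=\rho_2^+$ if $V_->V_+$, and
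$\bar q=\rho_2^-$ if $V_-<V_+$.

\begin{theorem}\label{main}
For every $q\in[\rho_1^+,\bar q]$ there is exactly one profile $Q_q$ with $Q_q(0)=q$.
These profiles have the following properties.
\begin{itemize}
\item[(i)] On $x\ge0$, $Q_q$ is constant if $q\in\{\rho_1^+,\rho_2^+\}$, and otherwise
strictly increasing with limit $\rho_2^+$.
\item[(ii)] $Q_q(x)\to\rho_1^-$ as $x\to-\infty$.
\item[(iii)] $Q_q$ is monotone on $\R$ if $V_->V_+$ or $q=\rho_1^+$.
\item[(iv)] If $q<q'$, then $Q_q<Q_{q'}$ on $\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $r=1/q$, so that $\max\{a_-,a_+\}\le r\le b_+$. Let $u$ be the tail starting at
$r$, extended to $\R$ by Lemma~\ref{comp}. By Lemma~\ref{change}, this is the only
candidate for $Q_q$. It gives a profile as soon as $u>1$, and (i) then follows from
Lemma~\ref{tail}.

\medskip
\textbf{Step 1. Lower bound.} The function $g_+(u)$ is nonincreasing on $[0,1]$, and
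its mean there is $u(0)=r$. Its mean on any initial part $[0,\theta]$ is therefore at
least $r$. Let $c=\min\{r,b_-\}$. Then $c\in[a_-,b_-]$, so $g_-(c)\ge c$. For $t\le0$
put $\theta=(t+1)_+$, and split the integral in \eqref{E} at $s=0$. We obtain
\begin{equation}\label{key}
u(t)-c\ \ge\ \Big(\int_0^\theta g_+(u)\,ds-\theta r\Big)
+\int_t^{t+1-\theta}\big[g_-(u)-g_-(c)\big]\,ds .
\end{equation}
The first term is nonnegative, so $(c-u(t))_+\le L\int_t^0(c-u)_+\,ds$. Gronwall's
inequality gives $u\ge c>1$ on $t\le0$. Hence $Q_q$ exists.

\medskip
\textbf{Step 2. The limit.} If $c>a_-$ or $c=b_-$, Lemma~\ref{limit} proves (ii).
There remains the endpoint $r=a_-<b_-$. Here $r\ne a_+$ because $V_-\ne V_+$, and
$r<1/\rho^*\le b_+$. So the tail is strictly decreasing, and the first term in
\eqref{key} is positive for $-1<t<0$. The second term is then positive for
$-2<t\le-1$. Thus $u>a_-$ on $[-\frac32,-\frac12]$, and Lemma~\ref{limit} applies again.

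\medskip
\textbf{Step 3. Monotonicity.} Let $V_->V_+$, so that $g$ is nonincreasing in $t$. For
$h>0$, the translate $v=u(\cdot+h)$ satisfies $v(t)\le\int_t^{t+1}g(s,v(s))\,ds$, and
$v\le u$ on $t\ge0$. By Lemma~\ref{comp}, $v\le u$ on $\R$. If $V_-<V_+$ and
$q=\rho_1^+$, the tail is constant and all the inequalities are reversed. This
proves (iii).

\medskip
\textbf{Step 4. Ordering.} Consider first $x\ge0$. If one of the two profiles is
constant there, the inequality follows from (i). Otherwise $Q_q(h)=q'$ for some $h>0$,
and uniqueness of tails gives $Q_{q'}(x)=Q_q(x+h)>Q_q(x)$.

For $x<0$ we use the crossing argument of \cite[Lemma 2.7]{S}. At a rightmost common
point $y$ of the graphs, the two profiles would have the same $y^\sharp$. The integral
of $1/(k\phi(Q))$ over $[y,y^\sharp]$ would be strictly larger for $Q_{q'}$ than for
$Q_q$. By \eqref{period}, both integrals equal $\ell/\bar f$, a contradiction.
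\end{proof}

\begin{remark}\label{W}
Suppose $\rho_2^+>\rho^*$, as is assumed for Case A in \cite{S}. With $V_-=V_+$ and
$q=\rho^*$, Steps 1--3 produce the uniform road profile $W$ from $\rho_1^+$ to
$\rho_2^+$. It is strictly increasing by Lemma~\ref{tail}, applied to translates. The
same lemma shows that the nonconstant functions in (i) are the shifts of $W$ whose
value at $0$ lies in the stated range.

Every solution of the backward problem with such data, or with the constant data in
(i), is a profile, hence equals $Q_q$. So Theorem~\ref{main} contains
\cite[Theorem 3.1 and Corollary 3.1]{S} for Case 1A and \cite[Theorem 4.1]{S} for Case
2A, with the full range of $Q(0)$. The value $q=\rho_1^+$ gives
\cite[Theorem 3.3 and Section 4.2]{S} for Cases 1B and 2B. In Case 1A,
Lemma~\ref{tail} also shows that every monotone profile has
$\rho_1^+<Q(0)\le\rho_2^+$, and so belongs to the family.
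\end{remark}

\subsection{Local stability of the profiles}

Assume $\rho_1^+<\bar q$. By Lemmas~\ref{comp} and~\ref{tail}, $Q_q(x)$ is continuous
in $(q,x)$, and by (iv) it is strictly increasing in $q$. Each point of
\[
D=\big\{(x,y):\ Q_{\rho_1^+}(x)<y\le Q_{\bar q}(x)\big\}
\]
thus lies on exactly one graph $Q_q$, and its label $\Psi(x,y)=q$ is continuous. As in
\cite{S}, we write $\Psi_i(t)=\Psi(z_i(t),\rho_i(t))$. The bounds on $u$ show that the
$Q_q$ are Lipschitz and take values in a compact subset of $(0,1)$. Below, $C$ and
$\kappa$ denote positive constants.

In the variables $\zeta_i=\int_0^{z_i}dx/k(x)$, with $\phi$ taken to be $0$ for gaps
below $\ell$, system \eqref{FtL} reads $\dot\zeta_i=F(\zeta_i,\zeta_{i+1})$ with $F$
bounded and Lipschitz. Picard iteration gives a unique global solution, whose gaps
remain at least $\ell$. If two solutions have the same initial positions for the cars
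$i,\dots,i+N$, then $N$ iterations of the Lipschitz estimate give
\begin{equation}\label{infl}
|z_i(t)-\tilde z_i(t)|\le\frac{(Ct)^{N+1}}{(N+1)!}.
\end{equation}

\begin{theorem}\label{stab}
Let $(z_i(0),\rho_i(0))\in D$ for all $i$.
\begin{itemize}
\item[(i)] For all $i$ and $t\ge0$ we have $(z_i(t),\rho_i(t))\in D$ and
\[
\inf_{j\ge i}\Psi_j(0)\le\Psi_i(t)\le\sup_{j\ge i}\Psi_j(0).
\]
\item[(ii)] Suppose that $\Psi_j(0)\to\tilde\Psi$ as $j\to+\infty$; such a limit exists
whenever $\{\Psi_j(0)\}$ has finite total variation. Then $\Psi_i(t)\to\tilde\Psi$ as
$t\to\infty$, for every $i$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Fix $q\in[\rho_1^+,\bar q]$, and define $\tau$ and $x^\sharp$ using
$Q_q$. The quantity
\[
y_j=\tau(z_{j+1})-\tau(z_j^\sharp)=\tau(z_{j+1})-\tau(z_j)-1
\]
has the sign of $Q_q(z_j)-\rho_j$. Since $s\mapsto\phi(\ell/s)$ is Lipschitz and
increasing, and $\tau'$ and $\phi(Q_q)$ are bounded away from $0$,
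\[
\frac{d}{dt}\tau(z_j)=\frac{\bar f}{\ell}\,\frac{\phi(\rho_j)}{\phi(Q_q(z_j))}
=\frac{\bar f}{\ell}+\alpha_j(t)\,y_j,\qquad 0\le\alpha_j\le C .
\]
Hence $\dot y_j=\alpha_{j+1}y_{j+1}-\alpha_jy_j$, and these derivatives are uniformly
bounded. If $y_j(0)\ge0$ for $j\ge i$, then $m=\sup_{j\ge i}(-y_j)_+$ is locally
bounded and satisfies $m(t)\le C\int_0^tm$. So $m=0$. Then $\dot y_j\ge-Cy_j$, and
strict positivity persists too. The same applies to $-y_j$. Varying $q$ proves (i).

\textbf{Step 2.} By (i), $\Psi_j(t)$ is close to $\tilde\Psi$, uniformly in $t$, when
$j$ is large. By downward induction on $i$, it is enough to prove that, as $t\to\infty$,
\begin{equation}\label{follow}
\liminf\Psi_{i+1}\le\liminf\Psi_i\le\limsup\Psi_i\le\limsup\Psi_{i+1}.
\end{equation}
The speeds are bounded below, so $z_i>0$ for large $t$. If $\rho_i=\rho_2^+$ for all
large $t$, the same holds for $\rho_{i+1}$, and \eqref{follow} is clear. Otherwise
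Step 1 gives $\rho_i<\rho_2^+$ for all large $t$. We can then write
\[
\rho_j=W(z_j+\sigma_j),\qquad \Psi_j=W(\sigma_j),\qquad j=i,i+1,
\]
with $\sigma_i\in\R$ and $\sigma_{i+1}\in(-\infty,+\infty]$. Put $x=z_i+\sigma_i$ and
$x^\sharp=x+\ell/W(x)$. Differentiating $\rho_i=W(x)$ and using the equation for $W$,
we get
\[
W'(x)\,\dot\sigma_i=\frac{V_+\rho_i^2}{\ell}
\Big[\phi\big(W(x^\sharp)\big)-\phi\big(W(x^\sharp+\sigma_{i+1}-\sigma_i)\big)\Big].
\]
Let $U$ be the solution of the uniform equation corresponding to $W$. The function
$p(t)=-U'(t)=g_+(U(t))-g_+(U(t+1))$ is positive and satisfies $p'\ge-Lp$. Since $W'$ is
comparable to $p\circ\tau$, where now $\tau$ belongs to $W$, it follows that
$W'\ge\kappa W'(x)$ on $[x,x^\sharp+\ell]$. This interval contains $x^\sharp-\ell$.
Therefore $\dot\sigma_i$ has the sign of $\sigma_{i+1}-\sigma_i$ and, with a new $\kappa$,
\[
|\dot\sigma_i|\ge\kappa\min\{\ell,|\sigma_{i+1}-\sigma_i|\}.
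\]
So if $\sigma_{i+1}\le S$ for large $t$, then $\limsup\sigma_i\le S$, and likewise for
lower bounds. This proves \eqref{follow}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.2]{S} it is asserted, for all data in $D$, that the total variation
of $\{\Psi_i(t)\}$ tends to $0$ and that the $\Psi_i(t)$ converge. Both assertions
fail. Fix $q\ne q'$ in $(\rho_1^+,\bar q)$ and $z_0(0)=0$. The labels $\Psi_i(0)$ can be
prescribed freely, and they determine the initial positions.

(a) Take $\Psi_i(0)=q$ for $i\ge0$ and $\Psi_i(0)=q'$ for $i<0$. Then $\Psi_0(t)=q$ for
all $t$. Fix $t$, and compare by \eqref{infl} with the solution that lies entirely on
$Q_{q'}$. As $i\to-\infty$, the difference $\rho_i(t)-Q_{q'}(z_i(t))$ decays faster than
any exponential, while $|z_i(t)|=O(|i|)$.

On the other hand, let $\Delta>0$ be the difference of two profiles of the family.
Subtracting their identities \eqref{period} gives
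$\Delta(x)\ge\kappa\int_x^{x+\ell}\Delta$. The minimum of $\Delta$ on $[x-\ell/2,x]$ is
thus at least $\kappa\ell/2$ times its minimum on $[x,x+\ell/2]$, so $\Delta$ decays at
most exponentially at $-\infty$. Hence $\Psi_i(t)\to q'$ as $i\to-\infty$, and the total
variation is at least $|q-q'|$ at every time.

(b) Take the labels $q$ and $q'$ on alternating blocks of indices $i\ge0$, chosen
inductively, and the label $q$ for $i<0$. If the current block were infinite,
$\Psi_0(t)$ would converge to its label by Theorem~\ref{stab}. Choose a late time at
which $\Psi_0$ is then at distance less than $|q-q'|/3$ from that label. By
\eqref{infl}, we can end the block so far ahead that this remains true whatever labels
follow. For the resulting data, $\Psi_0(t)$ has no limit.
\end{remark}

\section{Cases C and D: $\rho_-=\rho_2^-$}

We assume $\rho_2^->\rho^*$, since otherwise these are Cases A and B. In Case D we also
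assume $\rho_1^+<\rho^*$, since otherwise it is Case C.

\begin{theorem}\label{CD}
In Case D there is no profile. In Case C there is a profile, but no monotone one.
\end{theorem}

\begin{proof}
\textbf{Step 1.} In Case D the tail is constant by Lemma~\ref{tail}. So the profile
would be $Q_{\rho_1^+}$, whose limit at $-\infty$ is $\rho_1^-\ne\rho_2^-$.

\textbf{Step 2.} Write $w(t)=g(t,u(t))$, so that $u'(t)=w(t+1)-w(t)$. Suppose that $u$
is monotone with $u(-\infty)=a_-$. If it is nondecreasing, then $u\ge a_-$ and
$u\ge g_-(u)$ for $t\le-1$. If it is nonincreasing, both inequalities are reversed.
Either way, \eqref{sign} gives $u=a_-$ near $-\infty$.

The relation $w(t+1)=w(t)+u'(t)$ propagates this forward, one unit at a time. We find
$u=a_-$ on $(-\infty,0]$ and $w=a_-$ on $(-\infty,1)$. At $t=0$ this says
$g_+(a_-)=g_-(a_-)$, which contradicts $V_-\ne V_+$.

\textbf{Step 3.} For $r\in[1,b_+]$, let $u_r$ be the backward extension of the tail
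starting at $r$. Let $A$ be the set of $r$ such that $u_r>a_-$ on some closed unit
interval in $(-\infty,0]$. Define $B$ in the same way, with $u_r<a_-$. Both sets are
relatively open. They are disjoint: for $r\in A$ we have $u_r(-\infty)=b_-$ by
Lemma~\ref{limit}, while for $r\in B$ comparison with a constant keeps $u_r$ below $a_-$
near $-\infty$.

By Theorem~\ref{main}, $b_+\in A$. Since $u'\ge-w\ge-L(u-1)_+$, a solution which exceeds
$1$ at some time does so at all later times. Hence $u_1\le1$ on $t\le0$, and $1\in B$.
By connectedness, some $r$ lies in neither set.

The corresponding $u$ takes the value $a_-$ in every closed unit interval of
$(-\infty,0]$. In particular $u>1$ on $\R$. Also $u(+\infty)=a_+$, because $r\ne b_+$.
Finally we use a standard Lyapunov functional. With $G'=g_-$, we have for $t<-1$
\[
u'(t)^2=\frac{d}{dt}\Big[\int_t^{t+1}w(s)^2\,ds-2G(u(t))\Big].
\]
The bracket is bounded, so $u'\in L^2(-\infty,-1)$. Therefore
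$|u(t)-a_-|\le\int_{t-1}^t|u'|\to0$ as $t\to-\infty$, and Lemma~\ref{change} gives a
profile for Case C.
\end{proof}

\begin{remark}
The argument for Case C in \cite{S} assumes that a profile tending to $\rho_2^-$ must be
constant on $x<0$. Step 2 confirms this for monotone profiles. The profile of Step 3
instead oscillates around $\rho_2^-$.
\end{remark}

\section{Concluding Remarks}

In the time variable of a single car, the two signs of the jump require no separate
treatment. The hypothesis $Q(0)\le\rho_2^-$ of Case 2A says that the mean of $g_+(u)$
over $[0,1]$ is at least $a_-$. Because the tail is monotone, this bound passes to every
initial part of $[0,1]$, and the comparison principle then controls the solution behind
the jump however it oscillates.

Concavity of the flux entered only through the sign pattern \eqref{sign}, so the proofs
apply to any flux that increases strictly up to $\rho^*$ and decreases strictly after
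it. We have not addressed the instability in Case B that is observed numerically in
\cite{S}, nor the stability of the oscillating profile of Case C.

\end{document}
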